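\documentclass[11pt, oneside]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[linktocpage=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\deq}{\overset{(d)}{=}}

\title[Half space current fluctuations by comparison]{Half space ASEP and six vertex fluctuations by comparison with zero temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of He's theorem that the boundary current of the half space asymmetric simple exclusion process (ASEP) has GSE, GOE, Gaussian or Baik--Rains crossover fluctuations, according to the effective density at the boundary. We show that at time $\tau/(1-q)$ the current agrees in law, up to an error of order $\log\tau$, with the current of the totally asymmetric process at time $\tau$. The theorem then follows from the known one for last passage percolation. The comparison is uniform in the boundary rates, which removes the assumption that the entry rate exceeds the exit rate. It also holds for the half space six vertex model.

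The comparison comes from a description of all observables of the height function by polynomial interpolation, together with three classical identities for Schur polynomials.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Growth models in the Kardar--Parisi--Zhang (KPZ) class with one boundary are expected to undergo a phase transition as the strength of the boundary varies. At zero temperature this is well understood. Baik and Rains \cite{BR01a,BR01b,BR01c} found GSE, GOE and Gaussian fluctuations in symmetrized last passage percolation. Baik, Barraquand, Corwin and Suidan \cite{BBCS18a,BBCS18b} treated exponential weights, and hence the half space totally asymmetric simple exclusion process (TASEP).

At positive temperature, Barraquand, Borodin, Corwin and Wheeler \cite{BBCW18} proved the GOE limit for the half space ASEP at one choice of boundary rates, and Imamura, Mucciconi and Sasamoto \cite{IMS22} obtained the whole transition for the log-gamma polymer and the KPZ equation. The transition for the ASEP and the stochastic six vertex model is due to He \cite{He}.

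The proof in \cite{He} passes from the six vertex model to a Hall--Littlewood measure through deformed bosons, and from there to a signed free boundary Schur measure through the skew RSK dynamics of \cite{IMS21}. The resulting Fredholm Pfaffians are then analytically continued, summed by parts, and analyzed in each regime. He and Wheeler \cite{HW25} have since replaced the bijective step by a shorter argument with contour integrals. We know of no simplification of the other steps. The purpose of this paper is to give a proof that needs none of them.

\subsection{Overview of results and proof}
The ASEP differs from the TASEP in two ways: particles can exit, and they can jump to the left. We show that each feature can be switched off at the cost of a logarithmic error in the current.

We work with the inhomogeneous six vertex model. The expectation of any function of its height is a symmetric rational function of the rapidities, which obeys a degree bound and some cancellation rules. Conversely, every sequence of functions with these properties is such an expectation (Proposition \ref{prop:char}). We use this twice. First, we show that one extra row, which changes the height by at most one, has the effect of multiplying the exit parameter by $q$ (Theorem \ref{thm:shift}). After logarithmically many repetitions, exits are negligible. Second, when there are no exits, we express a smoothed distribution function of the height through a monotone function that does not depend on $q$ (Theorem \ref{thm:dimer}). This traps it between two translates of the distribution function at $q=0$.

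The outside inputs are the Pieri rule, two Littlewood identities for Schur polynomials, and the limit theorem for last passage percolation (Theorem \ref{thm:lpp}). The last of these supplies the limiting distributions and concerns only zero temperature. No result of \cite{He}, and no other asymptotic result at positive temperature, is used.

Several ideas come from earlier work. Comparing a six vertex height function with a Schur measure is the strategy of Borodin \cite{B18} and Borodin and Olshanski \cite{BO17} in full space. The closest precedent for Theorem \ref{thm:dimer} is the half space version in \cite{BBCW18}, which rests on a refined Littlewood identity \cite{BWZJ15,R18}. Our interpolation argument is of Izergin--Korepin type. For the triangular domain it was used by Kuperberg \cite{K02}, and with general boundary weights in \cite{BFK23,GGMW23}, to evaluate the partition function with a fixed outgoing configuration. Trading a boundary parameter for a row, as in Theorem \ref{thm:shift}, is in the spirit of identities in \cite{BR01a,BBCS18a,HW25}.

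\subsection{ASEP}
Fix $0\le q<1$, $\alpha>0$ and $\beta\ge0$. In the \emph{half space ASEP}, each of the sites $1,2,\dots$ holds at most one particle. A particle jumps to a vacant neighbor on its right at rate $1$, and to one on its left at rate $q$. Site $1$ is filled at rate $\alpha$ when vacant and emptied at rate $\beta$ when occupied. We start with no particles, and write $N(\tau)$ for the number present at time $\tau$.

The polynomial $\alpha z^2-(1-q+\beta-\alpha)z-\beta$ is positive at $-1$ and nonpositive at $0$. Its roots can therefore be written as $A$ and $-b$, with $A\ge0$ and $0\le b<1$. Then
\begin{equation}\label{eq:param}
\alpha=\frac{1-q}{(1+A)(1-b)},\qquad \beta=t\alpha,\qquad t:=Ab.
\end{equation}
The \emph{effective density} is $\rho=1/(1+A)$. In the notation of \cite{He}, $A=\nu^{-1}$ and $b=\nu t$.

Let $F_{GSE}$ and $F_{GOE}$ be the Tracy--Widom distribution functions, normalized as $F_4$ and $F_1$ in \cite[Definition 1]{BR01c}. Let $F_{cross}(\cdot,\xi)$ be the Baik--Rains crossover between them \cite[Definition 2]{BR01c}, with parameter $w=\xi/2$, and let $\Phi$ be the standard Gaussian distribution function. Fredholm Pfaffian expressions for the first three appear in \cite{BBCS18a,IMS22,He}. We will need only their continuity and Theorem \ref{thm:lpp}.

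\begin{theorem}\label{thm:main}
For every $s\in\R$, as $\tau\to\infty$,
\[
\PP\left(-\frac{N\left(\frac{\tau}{1-q}\right)-\frac\tau4}{2^{-4/3}\tau^{1/3}}\le s\right)\to
\begin{cases}
F_{GSE}(s)&\text{if }\rho>\frac12,\\
F_{GOE}(s)&\text{if }\rho=\frac12,\\
F_{cross}(s,\xi)&\text{if }\rho=\frac12+2^{-2/3}\xi\tau^{-1/3}.
\end{cases}
\]
In the last case $\xi\in\R$ is fixed, and $\alpha,\beta$ may depend on $\tau$ in any way that gives this value of $\rho$. If $\rho<\frac12$, then
\[
\PP\left(-\frac{N\left(\frac{\tau}{1-q}\right)-\mu\tau}{\sigma\tau^{1/2}}\le s\right)\to\Phi(s),
\]
where, with $\nu=1/A$,
\[
\mu=\rho(1-\rho)=\frac{\nu}{(1+\nu)^2},\qquad
\sigma^2=\rho(1-\rho)(1-2\rho)=\nu^{-2}\frac{1-\nu}{(1+\nu^{-1})^3}.
\]
\end{theorem}

For $t<1$ this is \cite[Theorem 1.1]{He}, where the restriction on $t$ was expected to be unnecessary. We deduce it from a bound at finite time. For real random variables, write $X\approx_{r,\varepsilon}Y$ if for all $s\in\R$,
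\[
\PP(X\ge s+r)\le\PP(Y\ge s)+\varepsilon\quad\text{and}\quad
\PP(Y\ge s+r)\le\PP(X\ge s)+\varepsilon.
\]
Both $r$ and $\varepsilon$ add along a chain of such relations. Let $N^0(\tau)$ be the current of the \emph{half space TASEP} with the same effective density, that is, of the process with $(q,\alpha,\beta)=(0,\rho,0)$.

\begin{theorem}\label{thm:compare}
For all $\tau>0$ and all integers $m\ge2$,
\[
N\left(\frac{\tau}{1-q}\right)\approx_{6m+1,\,\varepsilon}N^0(\tau),
\qquad\varepsilon=\frac{(\tau+2)\,q^{m-1}}{(1-q)^2}.
\]
\end{theorem}

\subsection{Half space six vertex model}
Fix $q,b\in[0,1)$, $A\ge0$ and \emph{rapidities} $x_1,x_2,\ldots\in[0,1)$. Put $t=Ab$ and $\rho=1/(1+A)$ as before, and
\[
p(x)=\frac{1-x^2}{(1+Ax)(1-bx)}.
\]
Arrows travel up and to the right through the vertices $(i,j)$ with $1\le i\le j$. Each edge carries at most one arrow, and one arrow enters each row from the left. Arrows are conserved at a vertex with $i<j$. There, a lone arrow arriving from the left goes straight with probability $(1-x_ix_j)/(1-qx_ix_j)$, a lone arrow arriving from below goes straight with $q$ times this probability, and otherwise the arrow turns. At $(j,j)$, row $j$ bends into column $j$. An arriving arrow is absorbed with probability $p(x_j)$, and if none arrives, one is emitted with probability $tp(x_j)$. The \emph{height function} $h(n,n)$ counts the arrows that leave row $n$ upwards. We will mostly use
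\[
N_n=N_n^{q,b}(x_1,\dots,x_n)=n-h(n,n).
\]
The parameter $A$ is the same in all models that we compare, so it is left out of the notation.

We call the parameters \emph{stochastic} if $p(x_j)\le1$ and $tp(x_j)\le1$ for all $j$, so that the rules above define a probability measure. Lowering $b$ preserves this property. For other parameters, expectations are understood as rational functions.

\begin{theorem}\label{thm:6v}
Let $x_i=a\in(0,1)$ for all $i$, with stochastic parameters, and put $\sigma_0=(a(1-a))^{1/3}/(1+a)$. For every $s\in\R$, as $n\to\infty$,
\[
\PP\left(\frac{h(n,n)-\frac{2a}{1+a}n}{\sigma_0n^{1/3}}\le s\right)\to
\begin{cases}
F_{GSE}(s)&\text{if }\rho>\frac12,\\
F_{GOE}(s)&\text{if }\rho=\frac12,\\
F_{cross}(s,\xi)&\text{if }\rho=\frac12+\xi/(4\sigma_0n^{1/3}).
\end{cases}
\]
If $\rho<\frac12$, then $\PP(h(n,n)\le\mu n+s\sigma n^{1/2})\to\Phi(s)$, where, with $\nu=1/A$,
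\[
\mu=\frac{2a^2+a(\nu+\nu^{-1})}{(1+a\nu)(1+a\nu^{-1})},\qquad
\sigma^2=\frac{a(1-a^2)(\nu^{-1}-\nu)}{(1+a\nu)^2(1+a\nu^{-1})^2}.
\]
\end{theorem}

\begin{remark}
For $t<1$ this is \cite[Theorem 1.4]{He}. The crossover window is printed there with the ASEP constant $2^{-2/3}$ in place of $1/(4\sigma_0)$. Our constant is the one used in its proof \cite[Lemma 6.6]{He}.
\end{remark}

\subsection{Algebraic identities}
Two identities drive the proof. The first changes the exit parameter $b$.

\begin{theorem}\label{thm:shift}
Let $\chi$ be an independent Bernoulli variable with mean $1/(1+Ab)$. Then
\[
N_{n+1}^{q,b}(x_1,\dots,x_n,b)\deq N_n^{q,qb}(x_1,\dots,x_n)+\chi.
\]
\end{theorem}

The second isolates the dependence on $q$. A \emph{dimer} is a pair $\{i,i+1\}\subset\Z_{\ge0}$, and a \emph{dimer set} is a finite disjoint union of dimers. The decomposition into dimers is unique. Let $\cD_j$ be the collection of dimer sets with $j$ dimers. If the dimers of $D\in\cD_j$ have left endpoints $i_1,\dots,i_j$, put
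\[
e(D)=i_1+\dots+i_j-j(j-1).
\]
Thus $e(D)\ge0$, with equality only for $D=\{0,\dots,2j-1\}$.

\begin{theorem}\label{thm:dimer}
Fix $A\ge0$ and $x_1,\dots,x_n\in[0,1)$. There is a function $\Psi$ from dimer sets to $[0,1]$, independent of $q$ and non-increasing under inclusion, such that for all $j\ge0$ and $q\in[0,1)$,
\begin{equation}\label{eq:dimer}
\sum_{D\in\cD_j}q^{e(D)}\,\PP\big(D\subseteq[0,N_n^{q,0})\big)=\sum_{D\in\cD_j}q^{e(D)}\,\Psi(D).
\end{equation}
In particular, taking $q=0$ gives $\Psi([0,2j))=\PP(N_n^{0,0}\ge2j)$.
\end{theorem}

\subsection{Outline}
Section \ref{sec:6v} characterizes the observables of $N_n$ and proves Theorem \ref{thm:shift}. Section \ref{sec:schur} proves Theorem \ref{thm:dimer}. In Section \ref{sec:compare} we turn the two identities into Theorem \ref{thm:compare} and its six vertex analogue. The limit theorems are deduced in Section \ref{sec:asymp}.

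\subsection{Notation}
Intervals that are compared with sets of integers, such as $[0,N)$ above, are intervals of integers. We set $0^0=1$. For $x=(x_1,\dots,x_n)$ and $I\subseteq\{1,\dots,n\}$, we write $x_I=(x_i)_{i\in I}$. Numbered statements in cited papers refer to the arXiv versions.

\section{The half space six vertex model and its observables}\label{sec:6v}
In this section we write the model as a product of matrices, determine which rational functions are expectations of functions of $N_n$, and prove Theorem \ref{thm:shift}.

\subsection{Sweeps}
We use matrices indexed by particle configurations in $\{0,1\}^n$. They act on row vectors, so products are read from left to right. For $i\ge1$, let $T_i$ act on the sites $i,i+1$ by fixing $00$ and $11$ and by
\[
10\mapsto01,\qquad 01\mapsto q\cdot10+(1-q)\cdot01.
\]
Let $T_0$ act on site $1$. It fills a vacant site with weight $1$, and it empties an occupied site with weight $t$ or leaves it with weight $1-t$. Put
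\[
R_i(z)=1+\frac{1-z}{1-qz}(T_i-1),\qquad K(x)=1+p(x)(T_0-1),
\]
and define the $m$th \emph{sweep} by
\[
W_m=R_{m-1}(x_1x_m)R_{m-2}(x_2x_m)\cdots R_1(x_{m-1}x_m)K(x_m).
\]

Regard an edge \emph{without} an arrow as a particle. At a vertex $(i,m)$ with $i<m$, call the bottom and right edges site $m-i$, and the left and top edges site $m-i+1$. This vertex then acts as $R_{m-i}(x_ix_m)$, and row $m$ acts as $W_m$. Hence $N_n$ is the number of particles after $W_1\cdots W_n$ is applied to the empty configuration.

A sweep changes the number of particles by at most one, and advances the rightmost occupied site by at most one. If $x_1=\dots=x_n=0$, each sweep moves all particles one step to the right and fills site $1$, so $N_n=n$.

We need the Yang--Baxter and reflection equations (see \cite{S88,GGMW23}),
\begin{align}
R_i(z)R_{i+1}(zw)R_i(w)&=R_{i+1}(w)R_i(zw)R_{i+1}(z),\label{eq:YB}\\
R_1(x/y)K(x)R_1(xy)K(y)&=K(y)R_1(xy)K(x)R_1(x/y).\label{eq:refl}
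\end{align}
These standard identities can be checked by hand as follows. Acting on configurations of at most three sites, one finds the Hecke relations
\begin{gather*}
T_0^2=(1-t)T_0+t,\qquad T_0T_1T_0T_1=T_1T_0T_1T_0,\\
T_i^2=(1-q)T_i+q,\qquad T_iT_{i+1}T_i=T_{i+1}T_iT_{i+1}\qquad(i\ge1).
\end{gather*}
Up to scalar factors, $R_i(z)$ is $T_i+\phi(z)$ and $K(x)$ is $T_0+\kappa(x)$, where
\[
\phi(z)=\frac{(1-q)z}{1-z},\qquad\kappa(x)=\frac{(A-b)x+(1-t)x^2}{1-x^2}.
\]
After expanding, the two sides of \eqref{eq:YB} differ by a multiple of $T_i-T_{i+1}$, and those of \eqref{eq:refl} by a multiple of $T_1T_0-T_0T_1$. The multiples vanish because
\begin{align*}
\phi(zw)\big(1-q+\phi(z)+\phi(w)\big)&=\phi(z)\phi(w),\\
\phi(xy)\big(1-t+\kappa(x)+\kappa(y)\big)+(1-q)\kappa(x)&=\phi(x/y)\big(\kappa(y)-\kappa(x)\big).
\end{align*}

\subsection{A characterization of observables}
In this subsection we assume $A\ne1$, so that $p(\pm1)=0$. Let
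\[
Q_n^b(x)=\prod_{i=1}^n(1+Ax_i)(1-bx_i)\prod_{1\le i<l\le n}(1-qx_ix_l).
\]

\begin{definition}
A sequence $Z_n(x_1,\dots,x_n)$, $n\ge0$, of symmetric rational functions is \emph{$b$-admissible} if
\begin{enumerate}
\item[(a)] $Q_n^bZ_n$ is a polynomial of degree at most $n+1$ in each variable,
\item[(b)] $Z_n(\pm1,x_2,\dots,x_n)=Z_{n-1}(x_2,\dots,x_n)$ for $n\ge1$,
\item[(c)] $Z_n(y,1/y,x_3,\dots,x_n)=Z_{n-2}(x_3,\dots,x_n)$ for $n\ge2$.
\end{enumerate}
\end{definition}
The substitutions in (b) and (c) make sense, since none of them makes $Q_n^b$ vanish identically.

\begin{lemma}\label{lem:adm}
For every $f:\Z_{\ge0}\to\R$, the sequence $Z_n=\E f(N_n^{q,b})$ is $b$-admissible.
\end{lemma}
\begin{proof}
We begin with symmetry. Fix $1\le k<n$, let $z=x_k/x_{k+1}$, and let a prime denote the exchange of $x_k$ and $x_{k+1}$. We claim that
\begin{equation}\label{eq:train}
R_k(z)\,W_1\cdots W_n=W_1'\cdots W_n'\,R_{n-k}(z).
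\end{equation}
First, $R_k(z)$ commutes with $W_m=W_m'$ for $m<k$. Next, reordering factors that act on disjoint sites gives
\[
W_kW_{k+1}=V_1\cdots V_{k-1}\,K(x_k)R_1(x_kx_{k+1})K(x_{k+1}),
\]
where $V_i=R_{k-i}(x_ix_k)R_{k-i+1}(x_ix_{k+1})$. By \eqref{eq:YB}, $R_{k-i+1}(z)V_i=V_i'R_{k-i}(z)$. Together with \eqref{eq:refl}, this gives $R_k(z)W_kW_{k+1}=W_k'W_{k+1}'R_1(z)$. Finally, if $m=k+1+j$ with $j\ge1$, then $x_k$ and $x_{k+1}$ enter $W_m$ through $R_{j+1}(x_kx_m)R_j(x_{k+1}x_m)$, and \eqref{eq:YB} gives $R_j(z)W_m=W_m'R_{j+1}(z)$. This proves \eqref{eq:train}. Now $R_k(z)$ fixes the empty configuration, while $R_{n-k}(z)$ conserves particles and has row sums $1$. Hence $Z_n=Z_n'$.

Each $x_i$ occurs in $n-1$ factors $R$ and one factor $K$. Once their denominators are cleared, these have degree at most $1$ and $2$ respectively. This gives (a).

For (b) and (c), note that $K(\pm1)=1$ and $R_1(1)=1$. Also $K(y)K(1/y)=1$, because $K(y)$ acts on the two eigenspaces of $T_0$ by $1$ and by
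\[
1-(1+t)p(y)=\frac{(y+A)(y-b)}{(1+Ay)(1-by)}.
\]
So the system is empty after $d$ sweeps, where $d=1$ in (b) and $d=2$ in (c). Before sweep $m>d$, all sites from $m-d$ onwards are then vacant, and the first $d$ factors of $W_m$ do nothing. The remaining factors form sweep $m-d$ of the model with rapidities $x_{d+1},\dots,x_n$.
\end{proof}

\begin{proposition}\label{prop:char}
If $(Z_n)$ is $b$-admissible and $f(k)=Z_k(0,\dots,0)$, then $Z_n=\E f(N_n^{q,b})$ for all $n$.
\end{proposition}
\begin{proof}
The difference $Y_n=Z_n-\E f(N_n^{q,b})$ is $b$-admissible. It vanishes at the origin, where $N_n=n$, and in particular $Y_0=0$. Suppose that $Y_k=0$ for all $k<n$. By symmetry, (b) and (c), the polynomial $Q_n^bY_n$ is divisible by
\[
\prod_i(1-x_i^2)\prod_{i<l}(1-x_ix_l).
\]
This product has degree $n+1$ in each variable, so by (a) the quotient is constant. Evaluating at the origin shows that the constant is $0$.
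\end{proof}

\subsection{Proof of Theorem \ref{thm:shift}}
By continuity we may assume $A\ne1$ and $b>0$. Fix $f$, and put
\[
Y_n=\E f(N_n^{q,b}),\qquad Z_n(x_1,\dots,x_n)=Y_{n+1}(x_1,\dots,x_n,b).
\]
We show that $(Z_n)$ is $qb$-admissible. Symmetry, (b) and (c) are inherited from $(Y_n)$. For (a), let $n\ge1$ and consider the polynomial $P=Q_{n+1}^bY_{n+1}$. By (c),
\[
P(1/y,x_2,\dots,x_n,y)=Q_{n+1}^b(1/y,x_2,\dots,x_n,y)\,Y_{n-1}(x_2,\dots,x_n).
\]
The right side has the factor $1-b/y$, so it vanishes at $y=b$. By symmetry, $P(x,b)$ is therefore divisible by $\prod_i(1-bx_i)$, and the quotient has degree at most $n+1$ in each variable. Since
\[
Q_{n+1}^b(x,b)=(1+Ab)(1-b^2)\,Q_n^{qb}(x)\prod_{i=1}^n(1-bx_i),
\]
this quotient is a nonzero constant times $Q_n^{qb}Z_n$. This proves (a).

It remains to evaluate $Z_k$ at the origin. With rapidities $(0,\dots,0,b)$, the first $k$ sweeps fill the sites $1,\dots,k$. The last sweep moves all particles to the right and then fills site $1$ with probability $p(b)=1/(1+Ab)$. Thus $Z_k(0,\dots,0)=\E f(k+\chi)$, and Proposition \ref{prop:char} gives $Z_n=\E f(N_n^{q,qb}+\chi)$. \qed

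\section{An identity for Schur polynomials}\label{sec:schur}
In this section we construct $\Psi$ and prove Theorem \ref{thm:dimer}. Throughout, $b=0$.

\subsection{Schur polynomials}
It is convenient to index Schur polynomials by sets. For $S=\{k_1>\dots>k_n\}\subset\Z_{\ge0}$, let
\[
s_S(x_1,\dots,x_n)=\frac{\det\big(x_i^{k_l}\big)_{i,l=1}^n}{\prod_{i<l}(x_i-x_l)}.
\]
This polynomial has nonnegative coefficients. The \emph{gaps} of $S$ are the elements of $\Z_{\ge0}\setminus S$. The partition that usually indexes $s_S$ has one part for each element of $S$, equal to the number of gaps below it. Call an element \emph{odd} if this number is odd, and let $o(S)$ count the odd elements. Dimer sets correspond to partitions with even columns, and the partition of $D$ has size $2e(D)$.

We use three classical facts \cite[Section I.5, (5.17) and Examples 5--8]{M95}. The first two are Littlewood's identities, which converge absolutely when all $|x_i|<1$:
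\begin{align}
\sum_{|S|=n}A^{o(S)}s_S(x_1,\dots,x_n)&=\prod_i\frac{1+Ax_i}{1-x_i^2}\prod_{i<l}\frac1{1-x_ix_l}=:\Pi(x),\label{eq:L1}\\
\sum_{D\in\cD_j}q^{e(D)}s_D(x_1,\dots,x_{2j})&=\prod_{i<l}\frac1{1-qx_ix_l}.\label{eq:L2}
\end{align}
The third is the Pieri rule for adding a vertical strip. If $S$ has gaps $g_1<g_2<\cdots$, it reads
\begin{equation}\label{eq:Pieri}
s_S(x)\prod_i(1+x_i)=\sum_Us_U(x),
\end{equation}
where $U$ runs over the $n$-element sets whose gaps $u_1<u_2<\cdots$ satisfy $u_r\le g_r<u_{r+1}$ for all $r$.

For a dimer set $D$, define
\[
\Psi(D)=\frac1{\Pi(x)}\sum_{S\supseteq D,\ |S|=n}A^{o(S\setminus D)}s_S(x).
\]
This does not involve $q$.

\subsection{Two expansions}
Expanding with the Pieri rule shows that $\Psi$ is monotone.

\begin{lemma}\label{lem:mono}
Let $x\in[0,1)^n$. If $D\subseteq D'$ are dimer sets, then $0\le\Psi(D')\le\Psi(D)\le1$.
\end{lemma}
\begin{proof}
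Multiply the sum defining $\Psi(D)$ by $\prod_i(1+x_i)$, apply \eqref{eq:Pieri}, and collect the coefficient of $s_U$. The sets $S$ that contribute are obtained by choosing one gap $g_r$ freely in each block $B_r=[u_r,u_{r+1})\setminus D$.

An element of $S\setminus D$ lies above an even number of elements of $D$. So it is odd in $S\setminus D$ exactly when it is odd in $S$. Elements below $u_1$ are not odd. Within $B_r$, the odd elements are those above $g_r$ if $r$ is odd, and those below $g_r$ if $r$ is even. In both cases, as $g_r$ runs over $B_r$, their number takes each of the values $0,\dots,|B_r|-1$ once. Therefore
\[
\Psi(D)\,\Pi(x)\prod_i(1+x_i)=\sum_{|U|=n}s_U(x)\prod_{r\ge1}\ \sum_{l=0}^{|B_r|-1}A^l.
\]
All but finitely many factors in each product equal $1$. Every factor is nonnegative and can only decrease when $D$ grows. Finally, $\Psi(\emptyset)=1$ by \eqref{eq:L1}.
\end{proof}

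Expanding the determinant instead evaluates the right side of \eqref{eq:dimer}. Fix $j\ge0$ and let
\[
M_n(x)=\sum_{\substack{I\subseteq\{1,\dots,n\}\\|I|=2j}}\ \prod_{i\in I}\frac{1-x_i^2}{1+Ax_i}\prod_{\substack{i,l\in I\\i<l}}\frac{1-x_ix_l}{1-qx_ix_l}\prod_{\substack{i\in I\\l\notin I}}\frac{1-x_ix_l}{x_i-x_l}.
\]

\begin{lemma}\label{lem:laplace}
We have $\sum_{D\in\cD_j}q^{e(D)}\Psi(D)=M_n(x)$.
\end{lemma}
\begin{proof}
Both sides vanish if $2j>n$. Otherwise, take $D\in\cD_j$ and any set $E\subset\Z_{\ge0}$ of size $n-2j$. Form the determinant $\det(x_i^k)$ in which $k$ runs first through $D$ and then through $E$, each in decreasing order. It vanishes if $D$ meets $E$. If not, its columns are sorted by an even permutation, since those of $D$ move in adjacent pairs. Laplace expansion along the columns of $D$ therefore gives
\[
\mathbf 1_{D\cap E=\emptyset}\;s_{D\cup E}(x)=\sum_{|I|=2j}\frac{s_D(x_I)\,s_E(x_{I^c})}{\prod_{i\in I,\,l\notin I}(x_i-x_l)}.
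\]
Multiply by $q^{e(D)}A^{o(E)}/\Pi(x)$ and sum over $D$ and $E$. The left side becomes $\sum_Dq^{e(D)}\Psi(D)$. By \eqref{eq:L1} and \eqref{eq:L2}, the right side becomes
\[
\sum_{|I|=2j}\frac{\Pi(x_{I^c})}{\Pi(x)}\prod_{\substack{i,l\in I\\i<l}}\frac1{1-qx_ix_l}\prod_{\substack{i\in I\\l\notin I}}\frac1{x_i-x_l}=M_n(x).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:dimer}}
By Lemma \ref{lem:mono}, only \eqref{eq:dimer} remains, and by continuity we may assume $A\ne1$. We check that the sequence $(M_n)$, which is visibly symmetric, is $0$-admissible.

The product $Q_n^0M_n\prod_{i<l}(x_i-x_l)$ is an antisymmetric polynomial, so $Q_n^0M_n$ is a polynomial. Let $x_1\to\infty$ in one of its summands. The factor involving $x_1$ alone is $O(x_1^2)$, and the factor involving $x_1$ and $x_l$ is $O(x_1)$ for each $l\ne1$. This gives (a).

If $x_1=\pm1$, the terms with $1\in I$ vanish. In the others, $x_1$ contributes the factor $(\mp1)^{|I|}=1$. This gives (b). If $(x_1,x_2)=(y,1/y)$, the terms in which $I$ meets $\{1,2\}$ vanish, as they contain $1-x_1x_2$. In the others, $x_1$ and $x_2$ contribute
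\[
\prod_{i\in I}\frac{(1-x_iy)(1-x_i/y)}{(x_i-y)(x_i-1/y)}=1.
\]
This gives (c).

At $x=0$ we have $s_S=0$ unless $S=[0,n)$, so $\Psi(D)=\mathbf 1_{D\subseteq[0,n)}$. By Lemma \ref{lem:laplace}, $M_n(0,\dots,0)=f(n)$, where
\[
f(n)=\sum_{D\in\cD_j}q^{e(D)}\,\mathbf 1_{D\subseteq[0,n)}.
\]
Proposition \ref{prop:char} now gives $\E f(N_n^{q,0})=M_n(x)$, which is \eqref{eq:dimer}. \qed

\section{Comparison with zero temperature}\label{sec:compare}
In this section we remove first $b$ and then $q$ from the six vertex model, and pass to the ASEP limit. The result for the six vertex model is the following.

\begin{theorem}\label{thm:compare6v}
Let $x_1,\dots,x_n\in(0,1)$, with stochastic parameters, and let $\theta=\sum_i(x_i^{-1}-x_i)$. For all integers $m\ge2$,
\[
N_n^{q,b}\approx_{6m+1,\,\varepsilon}N_n^{0,0},\qquad\varepsilon=\frac{(\theta+2)\,q^{m-1}}{(1-q)^2}.
\]
\end{theorem}

It is obtained by chaining Lemmas \ref{lem:b} and \ref{lem:q} below, which keep its assumptions and notation.

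\subsection{Removing the exits}
\begin{lemma}\label{lem:b}
We have $N_n^{q,b}\approx_{2m,\,\theta q^m/(1-q)}N_n^{q,0}$.
\end{lemma}
\begin{proof}
The parameters remain stochastic when the rapidity $b$ is appended, because $p(b)+tp(b)=1$. The extra sweep changes the number of particles by at most one, and $\chi\in\{0,1\}$. Theorem \ref{thm:shift} thus gives $N_n^{q,b}\approx_{2,0}N_n^{q,qb}$. Iterating, $N_n^{q,b}\approx_{2m,0}N_n^{q,b'}$ with $b'=q^mb$.

Replacing $b'$ by $0$ affects only the factors $K(x_i)$. Their entry and exit probabilities change by
\[
\frac{x_i}{1+Ax_i}\cdot\frac{b'(1-x_i^2)}{1-b'x_i}\qquad\text{and}\qquad\frac{A}{1+Ax_i}\cdot\frac{b'(1-x_i^2)}{1-b'x_i}.
\]
Each is at most $(x_i^{-1}-x_i)q^m/(1-q)$. So the two models can be coupled to agree outside an event of probability at most $\theta q^m/(1-q)$.
\end{proof}

\subsection{Removing the left jumps}
We will average \eqref{eq:dimer} over $j$ in such a way that a typical dimer set is close to an interval. Put $\delta=q^{m-1}/(1-q)^2$.

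\begin{lemma}\label{lem:gas}
Let $0<q<1$ and $k\in\Z_{\ge0}$. Give the dimer $\{i,i+1\}$ weight $q^{i-k}$, and sample a dimer set $D$ with probability proportional to the product of the weights of its dimers. With probability at least $1-\delta$,
\begin{equation}\label{eq:good}
[0,k-3m]\subseteq D\subseteq[0,k+m).
\end{equation}
\end{lemma}
\begin{proof}
The total weight is at most $\prod_{i\ge0}(1+q^{i-k})<\infty$. We use twice that if an injection defined on an event multiplies weights by $1/c$, then the event has probability at most $c$.

Deleting the dimer $\{i,i+1\}$ shows that it is present with probability at most $q^{i-k}$. Summing over $i\ge k+m-1$, the second inclusion fails with probability at most $q^{m-1}/(1-q)$.

The two smallest gaps of $D$ have the form $2i$ and $2l+1$ with $i\le l$. Filling both of them moves $l-i$ dimers one step to the left and adds the dimer $\{2l,2l+1\}$. This multiplies the weight by $q^{i+l-k}$, so a given pair $(i,l)$ has probability at most $q^{k-i-l}$. Suppose that the first inclusion fails and the second holds. Then $2i\le k-3m$. Also $2l\le k+m$, since either $l=i$ or $2l\in D$. The sum of $q^{k-i-l}$ over such pairs is at most $q^m/(1-q)^2$. The two bounds add up to $\delta$.
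\end{proof}

\begin{lemma}\label{lem:q}
We have $N_n^{q,0}\approx_{4m+1,\,2\delta}N_n^{0,0}$.
\end{lemma}
\begin{proof}
We may assume $q>0$. Write $X=N_n^{q,0}$ and $Y=N_n^{0,0}$, and for a fixed dimer set $D$ put $\Theta(D)=\PP(D\subseteq[0,X))$. Since $X$ and $Y$ take values in $\Z_{\ge0}$, it suffices to prove the two required inequalities for $s\in\Z_{\ge0}$.

Sample $D$ as in Lemma \ref{lem:gas} with $k=s+3m$. The weight of $D\in\cD_j$ is $q^{j(j-1)-jk}q^{e(D)}$. Multiplying \eqref{eq:dimer} by $q^{j(j-1)-jk}$ and summing over $j$ therefore gives
\[
\E\,\Theta(D)=\E\,\Psi(D).
\]
On the event \eqref{eq:good},
\begin{align*}
\PP(X\ge s+4m+1)&\le\Theta(D)\le\PP(X\ge s),\\
\PP(Y\ge s+4m+1)&\le\Psi(D)\le\PP(Y\ge s).
\end{align*}
The first line is immediate. For the second, note that $[0,2j)\subseteq D\subseteq[0,2j')$, where $2j\in\{s,s+1\}$ and $2j'\in\{s+4m,s+4m+1\}$. Then use the monotonicity of $\Psi$ and its values on these intervals, given by Theorem \ref{thm:dimer}.

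Both $\Theta$ and $\Psi$ take values in $[0,1]$. Their common expectation is thus at least either lower bound minus $\delta$, and at most either upper bound plus $\delta$. This proves the lemma, and with it Theorem \ref{thm:compare6v}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:compare}}
We take the usual continuous time limit, as in \cite{BBCW18,He}. Let $x_i=a=1-\tau/(2n)$ for all $i$, and put $\eta=\tau/((1-q)n)$. As $n\to\infty$ we have $\theta\to\tau$, and by \eqref{eq:param},
\[
\frac{1-a^2}{1-qa^2}=\eta+O(\eta^2),\qquad p(a)=\alpha\eta+O(\eta^2),\qquad tp(a)=\beta\eta+O(\eta^2).
\]
In particular, the parameters are stochastic for large $n$.

The factors $R_i$ beyond the rightmost particle do nothing, so the sweeps are the steps of a time homogeneous Markov chain on finite configurations. From any fixed configuration, a sweep performs just one given ASEP transition with probability $\eta$ times its rate, up to $O(\eta^2)$. It performs more than one with probability $O(\eta^2)$. Give each sweep duration $\eta$. Then for every $l$, the first $l$ jumps of the chain and their times converge in law to those of the ASEP. The ASEP almost surely makes finitely many jumps by time $n\eta=\tau/(1-q)$, and none at that time. Hence $N_n^{q,b}$ converges in law to $N(\tau/(1-q))$.

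The same argument with $q=b=0$ shows that $N_n^{0,0}$ converges in law to $N^0(\tau)$, since the entry rate in \eqref{eq:param} is then $1/(1+A)=\rho$. All these variables are integer valued, so the inequalities of Theorem \ref{thm:compare6v} pass to the limit. \qed

\section{Asymptotics}\label{sec:asymp}
In this section we recall the limit theorem at zero temperature and deduce Theorems \ref{thm:main} and \ref{thm:6v}. All regimes are treated together.

\subsection{Last passage percolation}
Let $w_{ij}$, $i\ge j\ge1$, be independent weights. Let $G(i,j)$ be the largest total weight of an up-right path from $(1,1)$ to $(i,j)$ that stays in this region.

\begin{theorem}\label{thm:lpp}
In each case below, $\PP(H_k\le uk+svk^\gamma)\to F(s)$ as $k\to\infty$, for all $s\in\R$.
\begin{enumerate}
\item[(i)] Let $w_{ij}$ be exponential, with rate $1$ for $i>j$ and rate $\rho$ for $i=j$, and let $H_k=G(k,k)$. For
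\[
\gamma=\tfrac13,\qquad u=4,\qquad v=2^{4/3},
\]
the limit $F$ is $F_{GSE}$ if $\rho>\frac12$, $F_{GOE}$ if $\rho=\frac12$, and $F_{cross}(\cdot,\xi)$ if $\rho=\frac12+\xi/(vk^{1/3})$. If $\rho<\frac12$, then $F=\Phi$ for
\[
\gamma=\tfrac12,\qquad u=\frac1{\rho(1-\rho)},\qquad v^2=(1-2\rho)u^2.
\]
\item[(ii)] Let $0<a<1$ and $0<c<1/a$. Let $w_{ij}$ be geometric on $\Z_{\ge0}$, with $\PP(w_{ij}\ge l)$ equal to $a^{2l}$ for $i>j$ and to $(ac)^l$ for $i=j$, and let $H_k=k+G(k,k)$. For
\[
\gamma=\tfrac13,\qquad u=\frac{1+a}{1-a},\qquad v=\frac{(a(1+a))^{1/3}}{1-a},
\]
the limit $F$ is $F_{GSE}$ if $c<1$, $F_{GOE}$ if $c=1$, and $F_{cross}(\cdot,\xi)$ if $c=1-\xi/(vk^{1/3})$. If $c>1$, then $F=\Phi$ for
\[
\gamma=\tfrac12,\qquad u=\frac1{1-ac}+\frac a{c-a},\qquad v^2=\frac{ac}{(1-ac)^2}-\frac{ac}{(c-a)^2}.
\]
\end{enumerate}
\end{theorem}

Part (i) is \cite[Theorem 1.3]{BBCS18a} together with the one point, diagonal case of \cite[Theorem 1.9]{BBCS18b}. It is all that Theorem \ref{thm:main} requires. Part (ii) is \cite[Theorem 4.2]{BR01c}, except for the Gaussian case, which is the time zero marginal of \cite[Theorem 1.11]{DDY26}.

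\begin{remark}\label{rem:perturb}
The crossover limits still hold if $\rho$ or $c$ is changed by $O(k^{-2/3})$. Indeed, only $k$ weights in $G(k,k)$ are affected, and for each the relative entropy between the two laws is $O(k^{-4/3})$. By Pinsker's inequality, the law of $G(k,k)$ changes by $o(1)$ in total variation.
\end{remark}

We recall the standard link with particles. At zero temperature, let $H(i,j)$ be the time at which the $j$th particle to enter reaches site $i-j+1$. In the TASEP,
\[
H(i,j)=\max\{H(i-1,j),\,H(i,j-1)\}+w_{ij}
\]
with the weights of (i), where terms outside the region are omitted and $H(1,1)=w_{11}$. Thus $H(i,j)=G(i,j)$.

In the six vertex model with $q=b=0$ and $x_i=a$, time is counted in sweeps. A particle moves at most once per sweep, but it may move to a site vacated earlier in the same sweep. An available jump fails with probability $a^2$. An available entry fails with probability $1-p(a)=ac$, where
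\begin{equation}\label{eq:c}
c=\frac{a+A}{1+aA},\qquad 1-c=\frac{(1-a)(1-A)}{1+aA}.
\end{equation}
So the same recursion holds with the weights of (ii), with $H(i-1,j)+1$ in place of $H(i-1,j)$ and with $H(1,1)=1+w_{11}$. Thus $H(i,j)=i+G(i,j)$. In the two cases we obtain
\begin{equation}\label{eq:inverse}
\PP(N^0(\tau)\ge k)=\PP(H_k\le\tau),\qquad\PP(N_n^{0,0}\ge k)=\PP(H_k\le n).
\end{equation}

\subsection{Proofs of Theorems \ref{thm:main} and \ref{thm:6v}}
For the ASEP, let $X=N(\tau/(1-q))$ and $X^0=N^0(\tau)$. For the six vertex model, let $\tau=n$, $X=N_n^{q,b}$ and $X^0=N_n^{0,0}$. Take $\gamma,u,v,F$ from the corresponding case of Theorem \ref{thm:lpp}. By \eqref{eq:c}, $1-c$ has the sign of $\rho-\frac12$, so the cases match.

Fix $s$, and let $k=k(\tau)$ be any integer with
\begin{equation}\label{eq:k}
k=\frac\tau u-s\,vu^{-1-\gamma}\tau^\gamma+o(\tau^\gamma).
\end{equation}
Then $\tau=uk+(s+o(1))vk^\gamma$. Since $F$ is continuous, \eqref{eq:inverse} and Theorem \ref{thm:lpp} give
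\begin{equation}\label{eq:zero}
\PP(X^0\ge k)\to F(s).
\end{equation}
In the crossover regime we also use Remark \ref{rem:perturb}. It applies because the windows in Theorems \ref{thm:main} and \ref{thm:6v} give, respectively,
\[
\rho=\frac12+\frac{\xi}{vk^{1/3}}+O(k^{-1})\qquad\text{and}\qquad c=1-\frac{\xi}{vk^{1/3}}+O(k^{-2/3}).
\]
The second of these follows from \eqref{eq:c}, since $1-A=\xi/(\sigma_0n^{1/3})+O(n^{-2/3})$ and $\sigma_0=vu^{-4/3}$.

Now apply Theorem \ref{thm:compare}, or Theorem \ref{thm:compare6v} with $\theta=(a^{-1}-a)n$, taking
\[
m=1+\left\lceil\frac{3\log\tau}{1-q}\right\rceil.
\]
Then $q^{m-1}\le\tau^{-3}$, so $\varepsilon\to0$, and
\[
\PP(X^0\ge k+6m+1)-\varepsilon\le\PP(X\ge k)\le\PP(X^0\ge k-6m-1)+\varepsilon.
\]
The integers $k\pm(6m+1)$ also satisfy \eqref{eq:k}. By \eqref{eq:zero}, both bounds tend to $F(s)$, and so
\[
\PP\left(-\frac{X-\tau/u}{vu^{-1-\gamma}\tau^\gamma}\le s\right)\to F(s).
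\]

It remains to read off the constants. For the ASEP with $\gamma=\frac13$, we have $1/u=\frac14$ and $vu^{-4/3}=2^{-4/3}$. With $\gamma=\frac12$, we have $1/u=\rho(1-\rho)$ and $v^2/u^3=\rho(1-\rho)(1-2\rho)$. This proves Theorem \ref{thm:main}.

For the six vertex model, $h(n,n)=n-X$ is centered at $(1-1/u)n$. With $\gamma=\frac13$, we have $1-1/u=2a/(1+a)$ and $vu^{-4/3}=\sigma_0$. With $\gamma=\frac12$, substituting \eqref{eq:c} and $A=\nu^{-1}$ gives
\[
u=\frac{(1+a\nu)(1+a\nu^{-1})}{1-a^2},\qquad v^2=\frac{a(\nu^{-1}-\nu)}{1-a^2}\,u.
\]
Hence $1-1/u=\mu$ and $v^2/u^3=\sigma^2$. This proves Theorem \ref{thm:6v}. \qed

\end{document}
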